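\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbf R}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\SO}{{\rm SO}}

\title{Random linkages and convex cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Farber determined, up to an exponentially small error, the expected Betti numbers of the configuration spaces of planar and spatial linkages with many bars of random lengths. We give a short proof of his theorems, for all admissible sequences of measures. It uses neither the known formulae for these Betti numbers nor Morse theory. Both cases follow from one observation: the polygonal chains ending in an open half-space form a disjoint union of convex cells, one for each long subset of bars.
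\end{abstract}

\section{Introduction}

The shapes of a closed linkage with bars of lengths $l_1,\dots,l_n>0$ form a {\it polygon space}. For linkages in $\R^3$ and in $\R^2$ these spaces are
\begin{eqnarray*}
N_\ell&=&\{u\in (S^2)^n;\ l_1u_1+\dots+l_nu_n=0\}/\SO(3),\\
M_\ell&=&\{u\in (S^1)^n;\ l_1u_1+\dots+l_nu_n=0\}/\SO(2).
\end{eqnarray*}
Their topology varies greatly with $\ell=(l_1,\dots,l_n)$. Nevertheless, Farber \cite{Fa} proved that if $\ell$ is random, $p$ is fixed and $n\to\infty$, then
$$
{\rm E}(b_{2p}(N_\ell))=\sum_{i=0}^p\binom{n-1}{i}+O(a^n),\qquad
{\rm E}(b_{p}(M_\ell))=\binom{n-1}{p}+O(a^n)
$$
with $a<1$, for a wide class of distributions. The purpose of this note is to prove this directly from the definitions of $N_\ell$ and $M_\ell$.

We normalize the lengths by $\sum l_i=1$, so that $\ell$ lies in the open simplex $\Delta^{n-1}$. A subset $J\subset\{1,\dots,n\}$ is {\it long} if $\sum_{i\in J}l_i>1/2$. Put
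$$
\lambda_p(\ell)=\mbox{the number of long subsets with at most $p+2$ elements}.
$$
We show that each of the two Betti numbers differs from the main term above by at most $\lambda_p(\ell)$, and that the expectation of $\lambda_p$ is exponentially small.

The proof in \cite{Fa} rests on three exact computations. The first is the formula of Hausmann and Knutson \cite{HK} for $b_{2p}(N_\ell)$, obtained by Morse--Bott theory and duality in auxiliary toric manifolds. The second is the formula of Farber and Sch\"utz \cite{FS} for $b_p(M_\ell)$, obtained by Morse theory with an involution and a calculation of intersection numbers. The third is a formula for the volume of a frustum of a simplex, derived from properties of splines. We need none of them, because it is enough to {\it bound} the cohomology of the space of chains which fail to close. Lemma \ref{cells} does this by a change of coordinates, in the same way in both dimensions. No critical points, homology bases or induced maps have to be found, and the simplex need not be split into a typical and an exceptional part. The only results quoted are textbook properties of cohomology, listed in \S\ref{convex}.

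We end the introduction with the history of the problem and the sources of our ideas. The planar theorem was first proved, for two particular measures, by Farber and Kappeler \cite{FK}. Dombry and Mazza \cite{DM} replaced volume formulae by probabilistic arguments and let $p$ grow with $n$. They assume independent, identically distributed lengths, and they also start from the formulae of \cite{HK} and \cite{FS}. Both papers average subset by subset, as we do. The Betti numbers of $N_\ell$ were first computed by Klyachko \cite{Kl}.

The idea of studying a polygon space through its complement in the space of all chains is used in \cite{FS} and \cite{FF}. There long subsets label the critical points of a distance function, following Walker \cite{Wa} and Hausmann \cite{Ha}. Our spaces $U$ and $Y$ below are variants of the upper and vertical path spaces of \cite{HK}, where rotations are also used to compare them. The treatment of the quotient by $\SO(3)$ through the Borel construction is borrowed from Kirwan's method \cite{Ki}. Our inequalities for Betti numbers can also be read off from the exact formulae. The contribution of this note is their direct proof by convex cells, which we have not seen elsewhere.

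\section{Statements of the main results}

Let $\mu_n$ be the Lebesgue measure on $\Delta^{n-1}$, scaled to have total mass $1$. The following class of measures was introduced in \cite{Fa}.

\begin{definition}\label{adm}
A sequence of probability measures $\nu_n=f_n\cdot\mu_n$ on $\Delta^{n-1}$ is {\it admissible} if for every integer $m\ge1$ there are $A>0$ and $0<b<2$ such that, for all $n$,
$$
f_n(\ell)\le A\, b^n\quad\mbox{whenever}\quad \max_i l_i\ge \frac1{2m}.
$$
\end{definition}

Throughout the paper we fix an admissible sequence $\nu_n$ and an integer $p\ge0$. Constants may depend on them, but not on $n$.

\begin{theorem}[Farber \cite{Fa}]\label{spatial}
There are $C>0$ and $0<a<1$ such that, for all $n$,
$$
\left|\int_{\Delta^{n-1}}b_{2p}(N_\ell)\,d\nu_n-\sum_{i=0}^p\binom{n-1}{i}\right|<C\,a^n .
$$
\end{theorem}

\begin{theorem}[Farber \cite{Fa}]\label{planar}
There are $C>0$ and $0<a<1$ such that, for all $n$,
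$$
\left|\int_{\Delta^{n-1}}b_{p}(M_\ell)\,d\nu_n-\binom{n-1}{p}\right|<C\,a^n .
$$
\end{theorem}

Almost every $\ell$ is {\it generic}, meaning that no subset of bars has total length exactly $1/2$. For such $\ell$ no closed polygon lies on a line. Hence $0$ is a regular value of $u\mapsto\sum l_iu_i$, and rotations act freely on its preimage. Thus $N_\ell$ and $M_\ell$ are closed manifolds, possibly empty, whose Betti numbers are locally constant in $\ell$. From now on $\ell$ is generic.

\section{Chains ending in a half-space}\label{convex}

We use rational Alexander--Spanier cohomology with compact supports. For a locally compact Hausdorff space $W$ write $h^k(W)=\dim H^k_c(W)$ and $P(W)=\sum_k h^k(W)t^k$. If $W$ is a closed manifold then $h^k(W)=b_k(W)$. Inequalities between polynomials are meant coefficientwise. We need three standard facts, see \cite[Chapter II]{Br} and \cite[Chapter 6]{Sp}.

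\begin{itemize}
\item[(a)] $P(W\times\R^m)=t^mP(W)$.
\item[(b)] A closed subset $B\subset W$ gives an exact sequence
$$\cdots\to H^k_c(W-B)\to H^k_c(W)\to H^k_c(B)\to H^{k+1}_c(W-B)\to\cdots .$$
\item[(c)] (Vietoris--Begle) A continuous surjection of compact Hausdorff spaces induces an isomorphism on $H^k$ if the reduced cohomology of each fibre vanishes in degrees $\le k$.
\end{itemize}

Counting dimensions in (b) gives
\begin{equation}\label{pair}
|h^k(B)-h^k(W)|\le h^k(W-B)+h^{k+1}(W-B).
\end{equation}
For closed subsets $\emptyset=W_{-1}\subset W_0\subset\dots\subset W_m=W$, induction using (b) gives
\begin{equation}\label{filt}
P(W)\le\sum_{i=0}^m P(W_i-W_{i-1}).
\end{equation}
If the right side of (\ref{filt}) contains only even powers of $t$, then all connecting maps vanish and equality holds.

Let $r=1$ in the planar case and $r=2$ in the spatial case. Consider the space of chains $X=(S^r)^n$, the endpoint map $F(u)=\sum l_iu_i\in\R^{r+1}$, and the set of closed chains $Z=F^{-1}(0)$. Fix $e\in S^r$. The chains ending in an open half-space, and those ending on an open ray, form the sets
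$$
U=\{u\in X;\ \langle F(u),e\rangle>0\},\qquad Y=\{u\in X;\ F(u)\in\R_{>0}\,e\}.
$$

\begin{lemma}\label{cells}
Let $U_J$ be the set of $u\in U$ for which $\{i;\ u_i\ne -e\}=J$. If $J$ is long then $U_J$ is homeomorphic to $\R^{r|J|}$. Otherwise $U_J$ is empty.
\end{lemma}

\begin{proof}
For $i\in J$ use Lambert's coordinates
$$
u_i=(1-2|x_i|^2)\,e+2\sqrt{1-|x_i|^2}\;x_i,\qquad x_i\in e^\perp,\quad |x_i|<1,
$$
which identify $S^r-\{-e\}$ with the open unit ball of $e^\perp\cong\R^r$. Since $u_i=-e$ for $i\notin J$, the condition $\langle F(u),e\rangle>0$ becomes
$$
\sum_{i\in J}l_i|x_i|^2<\sum_{i\in J}l_i-\frac12 .
$$
This has no solutions unless $J$ is long. If $J$ is long, it cuts out a nonempty open convex subset of the product of balls, and such a set is homeomorphic to $\R^{r|J|}$.
\end{proof}

\begin{corollary}\label{ray}
Put $L(t)=\sum_{J\ {\rm long}}t^{r(|J|-1)}$. Then
$$P(Y)\le L(t)\qquad\mbox{and}\qquad P(X-Z)\le(1+t^r)L(t).$$
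\end{corollary}

\begin{proof}
Filter $U$ by the closed subsets on which at most $k$ of the vectors $u_i$ differ from $-e$. The $k$-th difference is the topological disjoint union of the sets $U_J$ with $|J|=k$. So Lemma \ref{cells} and (\ref{filt}) give $P(U)\le t^rL(t)$.

For $v\in S^r-\{-e\}$ let $R_v$ be the rotation taking $e$ to $v$ along the shortest arc. It depends continuously on $v$. Hence, for any $D\subset S^r-\{-e\}$, the map $(y,v)\mapsto R_vy$ is a homeomorphism
$$
Y\times D\ \cong\ \{u\in X-Z;\ F(u)/|F(u)|\in D\}.
$$
When $D$ is the open hemisphere centred at $e$, this says that $Y\times\R^r\cong U$, and the first inequality follows from (a). When $D=S^r-\{-e\}$, it says that the closed subset $-Y\cong Y$ of $X-Z$ has complement homeomorphic to $Y\times\R^r$. The second inequality then follows from (\ref{filt}).
\end{proof}

\section{Proof of Theorem \ref{spatial}}

\begin{proposition}\label{propN}
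One has $\ \left|b_{2p}(N_\ell)-\sum_{i=0}^p\binom{n-1}{i}\right|\le\lambda_p(\ell)$.
\end{proposition}

\begin{proof}
Here $r=2$. The group $S^3$ of unit quaternions acts on $X$ through $S^3/\{\pm1\}=\SO(3)$, and it acts freely on the sphere $S^{4p+3}\subset\HH^{p+1}$. For $W$ equal to $X$, $Z$ or $X-Z$, put
$$
W'=(W\times S^{4p+3})/S^3 .
$$
Then $Z'$ is closed in $X'$, with complement $(X-Z)'$. Since $\SO(3)$ acts freely on $Z$, each fibre of $Z'\to N_\ell$ is $\R P^{4p+3}$, whose reduced rational cohomology vanishes below degree $4p+3$. By (c),
$$h^{2p}(Z')=b_{2p}(N_\ell).$$

The other projection, $W'\to\HH P^p$, is a bundle with fibre $W$. It is trivial over each of the cells $\HH P^i-\HH P^{i-1}\cong\R^{4i}$. So (a) and (\ref{filt}) give
$$
P(W')\le(1+t^4+\dots+t^{4p})\,P(W),
$$
with equality for $W=X$, because $P(X)=(1+t^2)^n$ contains only even powers. Put
$$Q=(1+t^2)(1+t^4+\dots+t^{4p})=1+t^2+t^4+\dots+t^{4p+2}.$$
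Using Corollary \ref{ray}, we obtain
$$
P(X')=Q\cdot(1+t^2)^{n-1},\qquad P(X'-Z')\le Q\cdot\sum_{J\ {\rm long}}t^{2(|J|-1)}.
$$
Comparing coefficients,
$$
h^{2p}(X')=\sum_{i=0}^p\binom{n-1}{i},\quad h^{2p}(X'-Z')\le\lambda_p(\ell),\quad h^{2p+1}(X'-Z')=0 .
$$
It remains to apply (\ref{pair}) to $Z'\subset X'$ with $k=2p$.
\end{proof}

\begin{proposition}\label{mean}
Let $A$ and $b$ be the constants of Definition \ref{adm} for $m=p+2$. Then
$$
\int_{\Delta^{n-1}}\lambda_p(\ell)\,d\nu_n\le A\,(2n^2)^{m}\,(b/2)^n .
$$
\end{proposition}

\begin{proof}
Let $|J|=k$, where $1\le k\le m$, and let $V_J\subset\Delta^{n-1}$ be the set where $J$ is long. Discard one coordinate with index in $J$. In the remaining $n-1$ coordinates $\Delta^{n-1}$ has volume $1/(n-1)!$. On $V_J$ the $n-k$ coordinates with indices outside $J$ are positive with sum less than $1/2$, and the other $k-1$ lie in $(0,1)$. Hence
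$$
\mu_n(V_J)\le (n-1)!\cdot\frac{2^{-(n-k)}}{(n-k)!}\le(2n)^m\,2^{-n}.
$$
On $V_J$ some $l_i$ exceeds $1/(2m)$, so $\nu_n(V_J)\le Ab^n\mu_n(V_J)$. The integral of $\lambda_p$ is the sum of these numbers $\nu_n(V_J)$, and there are at most $n^m$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spatial}]
Integrate Proposition \ref{propN} and apply Proposition \ref{mean}. For any $a$ with $b/2<a<1$ there is a constant $C$ such that $A(2n^2)^{p+2}(b/2)^n<Ca^n$ for all $n$.
\end{proof}

\section{Proof of Theorem \ref{planar}}

\begin{proposition}\label{propM}
One has $\ \left|b_{p}(M_\ell)-\binom{n-1}{p}\right|\le\lambda_p(\ell)$.
\end{proposition}

\begin{proof}
Here $r=1$, and $M_\ell$ is a closed subset of the torus $X/\SO(2)\cong T^{n-1}$, whose $p$-th Betti number is $\binom{n-1}{p}$. A chain outside $Z$ is carried into $Y$ by a unique rotation, which depends continuously on the chain. Thus $T^{n-1}-M_\ell\cong Y$. By (\ref{pair}) and Corollary \ref{ray}, the difference in question is at most $h^p(Y)+h^{p+1}(Y)\le\lambda_p(\ell)$.
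\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
Integrate Proposition \ref{propM} and apply Proposition \ref{mean}, with the same $C$ and $a$ as before.
\end{proof}

\section{Higher moments}

The same inequalities give the result of \cite{Fa} on higher moments.

\begin{theorem}[Farber \cite{Fa}]
Let $(\beta,\beta_0)$ be either of the pairs
$$
\left(b_{2p}(N_\ell),\ \sum_{i=0}^p\binom{n-1}{i}\right),\qquad
\left(b_p(M_\ell),\ \binom{n-1}{p}\right).
$$
For every integer $k\ge1$ there are $C>0$ and $0<a<1$ such that, for all $n$,
$$\left|\int_{\Delta^{n-1}}\beta^k\,d\nu_n-\beta_0^k\right|<C\,a^n.$$
\end{theorem}

\begin{proof}
We have $\beta_0\le n^p$, and Propositions \ref{propN} and \ref{propM} give $|\beta-\beta_0|\le\lambda_p\le n^{p+2}$. Therefore $|\beta^k-\beta_0^k|\le k\,(2n^{p+2})^{k-1}\lambda_p$. Integrate and apply Proposition \ref{mean}.
\end{proof}

\end{document}
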